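\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\def\nbar{\bar n}
\def\Nbar{\bar N}
\def\rs{\sqrt{s}}
\def\so{\text{soft}}
\def\sh{\text{semi-hard}}

\begin{document}

\title{Soft and semi-hard components in central hadron--hadron
collisions: an exact clan structure for all pseudo-rapidity intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the two-component description of multiplicity distributions, each class
of events is assigned a Pascal (negative binomial) distribution whose
parameter $k$ is chosen or fitted interval by interval. We derive this
description for all pseudo-rapidity intervals at once from a single ensemble
of events. We construct translation invariant clan processes, without
coincident particles, whose distribution is exactly of Pascal type in every
interval, for an infinite-dimensional family of functions $k(\Delta)$ of the
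width $\Delta$. We then classify the functions allowed when independent clans
emit particles with single-humped profiles of arbitrary shape: they are
precisely $k=k_0+c\Delta$, with $k_0>0$ and $c\ge0$. For flat clans the
correlation functions of every order follow in closed form. The three
scenarios of Giovannini and Ugoccioni are thereby extended to every interval
of the plateau, and to forward-backward correlations across any gap, with two
dispersion parameters per component in place of three.
\end{abstract}

\section{Introduction}

In \cite{I} and \cite{II} (hereafter I and II), Giovannini and Ugoccioni
described multiplicity distributions (MDs) in the TeV region as weighted
superpositions of soft and semi-hard events. Each class has a Pascal, or
negative binomial, distribution (Pa(NB)MD), with generating function
\begin{equation}\label{eq:NB}
 G(z)=\sum_n P_nz^n=[1+\theta(1-z)]^{-k},\qquad
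 \theta=\frac{\nbar}{k},\qquad b=\frac{\theta}{1+\theta}.
\end{equation}
The semi-hard $1/k$ is constant with energy in scenario 1, grows roughly as
$\ln\rs$ in scenario 2, and saturates in scenario 3. Paper II treats the
intervals $|\eta|\le\eta_c$ by assigning separate values of $k$ to
$\eta_c=1,2,3$. Analyses of LHC data with two or three components also
proceed interval by interval \cite{Ghosh,ALICE,Zbor,MFN}; the ALICE fits
favour the trend of scenario 3.

All these intervals are views of the same events, so their MDs cannot be
chosen freely. One must ask whether any ensemble of events obeys
\eqref{eq:NB} in every interval with a realistic dependence of $k$ on the
width $\Delta$, and what that dependence can be.

The exact translation invariant solutions known to us are two extreme cases
\cite{DM,ZX}. A Poisson process with one gamma distributed intensity has
constant $k$; this is also the interval law of the recent dipole cascade
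analysis \cite{APS}. A compound Poisson process has $k\propto\Delta$, but
puts all particles of a clan at one point. Data lie in between: $k$ rises
approximately linearly from a non-zero intercept, see e.g.\ \cite{E802}.
Models of this intermediate regime do not give \eqref{eq:NB} exactly. The
linked-pair ansatz yields Pa(NB) moments after its chain integrals are
approximated by products \cite{CS,VH,DDK}. Models with clans spread in
rapidity reproduce the trends of the clan parameters \cite{GLU,GUq}. An
assumed two-particle correlation function gives $k(\Delta)$, but only as a
second moment \cite{PHENIX}.

Here we solve the intermediate regime exactly. Theorem~\ref{th:exist}
constructs a large family of ensembles with a Pa(NB)MD in every interval.
Theorems~\ref{th:linear} and \ref{th:flat} show that, for single-humped
clans, the linear law is necessary and sufficient, and they give the
correlation functions. To our knowledge these results are new. They are
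independent of the numerical parameters of II, to which they are applied in
Section~\ref{sec:scen}.

\section{$P_n$ vs $n$ behaviour in all pseudo-rapidity intervals}

As in II, an event is classified before any interval is selected. Thus for an
interval $I$
\begin{equation}\label{eq:total}
 P_n(I)=\alpha_\so P_n^{\so}(I)+(1-\alpha_\so)P_n^{\sh}(I),
\end{equation}
with $\alpha_\so$ independent of $I$. It suffices to study one class at one
energy. The extension to more than two classes is immediate.

A \emph{clan process} is the union of a Poisson collection of particle
configurations, the clans \cite{GVH}. Let $Q$ be the intensity measure of the
collection and $m$ the number of particles that a clan has in $I$. The
generating function and the factorial cumulants are
\begin{equation}\label{eq:clan}
 \ln G_I(z)=\int(z^m-1)\,dQ,\qquad
 K_q(I)=\int m(m-1)\cdots(m-q+1)\,dQ .
\end{equation}
For a Pa(NB)MD, $K_q=(q-1)!\,\nbar\,\theta^{q-1}$. Comparing the coefficients
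of $z^m$ in \eqref{eq:NB} and \eqref{eq:clan} shows that an average of
$kb^m/m$ clans then have $m\ge1$ particles in $I$. Hence, in the processes
below, $\Nbar=k\ln(1+\theta)$ counts the members of one and the same
collection of clans that reach $I$, whichever $I$ is chosen.

\subsection{Average multiplicity}

On the central plateau we take $\nbar=\rho\Delta$. Paper II has
$\rho_\so=2.45$ and $\rho_\sh=6.4$. A flat density is not essential for the
constructions. Any positive density $d\nbar/d\eta$ is obtained by a monotone
change of variable, which maps intervals to intervals and replaces $\Delta$
by $\nbar(I)/\rho$.

Separate choices for different intervals can already conflict with these
averages. The tail of a Pa(NB)MD falls as $b^n$ times a power, and enlarging
an interval cannot remove particles. So $\theta$ cannot decrease when the
interval grows. In scenario 1 of II, with $\nbar_\sh=2\nbar_\so$ in full
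phase space, the semi-hard component has $\theta=38.4\times0.156=5.99$ for
$\eta_c=3$. In full phase space it has
$\theta=0.154\,(-5.54+4.72\ln\rs)$, with $\rs$ in GeV, which is smaller below
about 12 TeV. No ensemble has both distributions at those energies. The
conflict is in the far tail, but it shows that consistency needs a proof.

\subsection{Dispersion: a family of exact solutions}

\begin{theorem}\label{th:exist}
Let $\rho>0$, and let $F$ be a non-zero measure on $(0,\infty)$ of total mass
at most one. There is a translation invariant clan process without coincident
particles whose MD in every interval of width $\Delta$ is a Pa(NB)MD with
\begin{equation}\label{eq:bF}
 \nbar=\rho\Delta,\qquad b(\Delta)=\int e^{-x/\Delta}F(dx).
\end{equation}
In particular, at every density $\rho$ one can realise
\begin{equation}\label{eq:family}
 k(\Delta)=k_0+c\Delta+\int_0^\infty\Delta\,(1-e^{-x/\Delta})\,\mu(dx).
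\end{equation}
Here $k_0,c\ge0$, and $\mu$ is any positive measure with
$\int\min(1,x)\,\mu(dx)<\infty$, provided that $k_0>0$ or $\mu$ has infinite
mass.
\end{theorem}

The clans will be chains of independent links, as in the linked-pair picture.
We use two classical devices: Laplace transforms turn renewal chains into
geometric series \cite{Feller}, and a mixture of geometric laws can be
logarithmic \cite{Kendall}. The additional step is to give each clan a gamma
distributed scale, which turns the Laplace variable into the inverse width.

\begin{proof}
A hat denotes the Laplace transform. Put $b(\Delta)=\hat F(1/\Delta)$ and
$\theta=b/(1-b)$. The function $\theta$ is increasing. Since $1-\hat F$ is
concave and non-negative, $\theta(\Delta)\le\Delta/(1-\hat F(1))$ for
$\Delta\ge1$. All transforms below are therefore finite.

\emph{The clans.} A clan has a type $(u,g)$, with $0<u<1$ and $g>0$. Write
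$\langle\,\cdot\,\rangle$ for the average with the probability measure
$du\,g e^{-g}dg$. Let $H$ be the image under $x\mapsto x/g$ of the measure
$\sum_{j\ge1}u(1-u)^{j-1}F^{*j}$, whose mass is at most one. Put
$R=\sum_{j\ge1}H^{*j}$. Then
\begin{equation}\label{eq:R}
 \hat H(p)=\frac{u\hat F(p/g)}{1-(1-u)\hat F(p/g)},\qquad
 \hat R(p)=\frac{\hat H(p)}{1-\hat H(p)}=u\,\theta(g/p).
\end{equation}
Shift the origin so that the region of interest lies in $(0,\infty)$. Place
the first particles of the clans as a Poisson process with intensity
\[
 \rho\,[1-H((0,x])]\,dx\;du\;g e^{-g}dg,\qquad x>0 .
\]
Each particle is followed by the next one of its clan at an independent
distance with law $H$. With the remaining probability, $1-H((0,\infty))$, the
chain ends.

\emph{Translation invariance.} At fixed type, the particle density has the
transform
\[
 \rho\,\frac{1-\hat H(p)}{p}\,[1+\hat R(p)]=\frac{\rho}{p},
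\]
so it equals $\rho$. Fix $a>0$. The first particle of a clan beyond $a$
either starts the clan or follows a particle in $(0,a]$. Its density at $a+y$
is therefore, for almost every $y>0$,
\[
 \rho\,[1-H((0,a+y])]+\rho\,H((y,a+y])=\rho\,[1-H((0,y])].
\]
The later links are independent with law $H$. The process seen from $a$ thus
has the original law, and by consistency it extends to the whole line. The
links are strictly positive. Different clans are independent and have
diffuse intensity. Hence no two particles coincide.

\emph{The cumulants.} By \eqref{eq:clan}, $K_q$ is $q!$ times the mean number
of increasing $q$-tuples that lie in the interval and in one clan. The first
member of a tuple has density $\rho$. The distance from each member to the
next is weighted by $R$. With $R^{*0}=\delta_0$,
\begin{equation}\label{eq:Kq}
 K_q(\Delta)=q!\,\rho\,\Big\langle\int(\Delta-y)_+\,R^{*(q-1)}(dy)\Big\rangle .
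\end{equation}
Take the Laplace transform, use \eqref{eq:R}, and substitute $g=p\Delta$:
\begin{align*}
 \int_0^\infty e^{-p\Delta}K_q(\Delta)\,d\Delta
 &=\frac{q!\,\rho}{p^2}\int_0^1u^{q-1}du
   \int_0^\infty g e^{-g}\,\theta(g/p)^{q-1}dg\\
 &=\int_0^\infty e^{-p\Delta}\,(q-1)!\,\rho\Delta\,
   \theta(\Delta)^{q-1}\,d\Delta .
\end{align*}
The function \eqref{eq:Kq} is increasing and convex with a finite transform,
so it is finite and continuous. Uniqueness of the transform gives
$K_q=(q-1)!\,\rho\Delta\,\theta^{q-1}$ for all $q$ and $\Delta$. For
$|w|<1/\theta$ the binomial expansion of \eqref{eq:clan} converges absolutely
and gives
\[
 \ln G(1+w)=\sum_{q\ge1}K_q\frac{w^q}{q!}
 =-\frac{\rho\Delta}{\theta}\ln(1-\theta w).
\]
By analyticity this is \eqref{eq:NB}.

\emph{The family \eqref{eq:family}.} The function
\[
 \phi(p)=p\,k(1/p)=c+k_0p+\int(1-e^{-px})\,\mu(dx)
\]
is positive and has a completely monotone derivative. Hence
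$b(1/p)=\rho/(\rho+\phi(p))$ is completely monotone, and by Bernstein's
theorem it is the Laplace transform of a positive measure $F$
\cite[XIII.4]{Feller}. The mass of $F$ is at most one because $b\le1$. It has
no atom at zero because $\phi(p)\to\infty$ as $p\to\infty$.
\end{proof}

The family contains the linear law, the power laws
$k_0+a\Delta^\beta$ with $a>0$ and $0<\beta<1$, and laws that saturate at
large $\Delta$. A Pa(NB)MD in every interval therefore does not fix
$k(\Delta)$ without information on the clans.

\subsection{Dispersion: single-humped clans}

Suppose now that each clan carries a profile $f(\eta)\ge0$ and emits its
particles as a Poisson process of density $f$. We call this \emph{independent
emission}. The profiles form a Poisson collection, with an arbitrary
$\sigma$-finite intensity $Q$, so their positions, heights, widths and shapes
may all fluctuate.

We call the clans \emph{single-humped} if there is one $\varepsilon>0$ such
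that every profile satisfies
\begin{equation}\label{eq:hump}
 f(y)\ge\varepsilon\min\{f(x),f(z)\}\qquad(x<y<z).
\end{equation}
All unimodal shapes, such as Gaussian, exponential and rectangular ones,
satisfy this with $\varepsilon=1$. A smaller $\varepsilon$ allows dips of
bounded relative depth.

\begin{theorem}\label{th:linear}
Let a clan process with independent emission have a Pa(NB)MD, with
$\nbar>0$ and $0<k<\infty$, in every subinterval of some region. For three
consecutive intervals $A,B,C$ of that region, with unions written as
products,
\begin{equation}\label{eq:modular}
 k(ABC)+k(B)\le k(AB)+k(BC).
\end{equation}
Equality holds if the clans are single-humped.

If moreover $\nbar=\rho\Delta$ and $k$ depends only on $\Delta$, then
$k(\Delta)$ is non-decreasing and concave. For single-humped clans,
\begin{equation}\label{eq:linear}
 k(\Delta)=k_0+c\Delta,\qquad k_0>0,\quad c\ge0 .
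\end{equation}
\end{theorem}

The idea is that $k(I)$ counts, per logarithmic unit of strength, the faint
clans that reach $I$. A single-humped clan cannot reach $A$ and $C$ while
avoiding $B$. This parallels Matheron's additivity property for the hitting
probabilities of convex random sets \cite{Matheron}.

\begin{proof}
Put $f_I=\int_If$ and $\Psi_I(t)=\int(1-e^{-tf_I})\,dQ$. For $0\le t\le1$ one
has $G_I(1-t)=e^{-\Psi_I(t)}$. Therefore
\[
 \Psi_I(t)=k(I)\ln[1+t\,\theta(I)].
\]
Both sides are analytic for $\operatorname{Re}t>0$, so this holds for all
$t>0$. Consequently
\begin{equation}\label{eq:klim}
 k(I)=\lim_{t\to\infty}\Psi_I(t)/\ln t ,
\end{equation}
and $k$ cannot decrease when $I$ is enlarged. Expanding the product on the
right, one checks the identity
\begin{equation}\label{eq:D}
\begin{split}
 D(t)&\equiv\Psi_{AB}(t)+\Psi_{BC}(t)-\Psi_B(t)-\Psi_{ABC}(t)\\
 &=\int e^{-tf_B}(1-e^{-tf_A})(1-e^{-tf_C})\,dQ\ \ge\ 0 .
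\end{split}
\end{equation}
Dividing by $\ln t$ and using \eqref{eq:klim} proves \eqref{eq:modular}.

Assume \eqref{eq:hump}. There are points $x\in A$ and $z\in C$ with
$f(x)\ge f_A/|A|$ and $f(z)\ge f_C/|C|$. Integrating \eqref{eq:hump} over
$y\in B$ gives
\[
 f_B\ge\kappa\min(f_A,f_C),\qquad
 \kappa=\frac{\varepsilon|B|}{\max(|A|,|C|)} .
\]
The product of the two brackets in \eqref{eq:D} is thus at most
$1-e^{-tf_B/\kappa}$, and
\begin{equation}\label{eq:Dbound}
 D(t)\le\Psi_B\big((1+1/\kappa)t\big)-\Psi_B(t)\le k(B)\ln(1+1/\kappa).
\end{equation}
So $D(t)/\ln t\to0$, which is equality in \eqref{eq:modular}.

If $k$ depends only on the width, take $|A|=|C|$. Then \eqref{eq:modular}
says that $k$ is midpoint concave, and the equality says that it is midpoint
affine. Being monotone, $k$ is respectively concave or affine. In the affine
case, positivity and monotonicity give $k_0,c\ge0$.

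It remains to exclude $k_0=0$. In that case $K_2(I)=\rho^2|I|/c$. Divide a
fixed interval $J$ into equal cells. The sum of $K_2$ over the cells is
$\rho^2|J|/c$, however small they are. But this sum is the integral of
$\int f(\eta_1)f(\eta_2)\,dQ$ over the diagonal squares. That function is
integrable on $J\times J$, and the total area of the squares tends to zero.
This is a contradiction.
\end{proof}

An asymptotically linear $k$, at widths much larger than the correlation
length, is a familiar consequence of short range correlations.
Equation~\eqref{eq:linear} holds at every width, including widths smaller
than the clans.

\subsection{Correlation functions}

Let $C_q(\eta_1,\dots,\eta_q)$ be the density of the factorial cumulant
$K_q$. With independent emission, $C_q=\int f(\eta_1)\cdots f(\eta_q)\,dQ$.
Call a clan \emph{flat} if its profile is constant on an interval and zero
outside it.

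\begin{theorem}\label{th:flat}
For all $\rho>0$, $k_0>0$ and $c\ge0$ there is a translation invariant
process of flat clans which has, in every interval, a Pa(NB)MD with
$\nbar=\rho\Delta$ and $k=k_0+c\Delta$. The law of its particles is unique
among such processes. With $\xi=k_0/c$ and $r=\max_i\eta_i-\min_i\eta_i$,
\begin{equation}\label{eq:Cq}
 C_q(\eta_1,\dots,\eta_q)=\frac{(q-1)!\,\rho^q}{k_0^{\,q-1}}
 \Big(1+\frac r\xi\Big)^{-q-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $c>0$. Give a clan of type $(u,g)$ the height $h=u\rho g/k_0$ and an
exponentially distributed length of rate $\gamma=g/\xi$. Let its left end $x$
have intensity $(c/u)\,dx\,du\,g e^{-g}dg$ on the whole line. At fixed type,
the clans that cover a set of span $r$ have intensity
$(c/u)\,e^{-\gamma r}/\gamma$. Since $ch/(u\gamma)=\rho$,
\[
 C_q=\rho\,\langle h^{q-1}e^{-\gamma r}\rangle
 =\frac{\rho^q}{q\,k_0^{\,q-1}}\int_0^\infty g^q e^{-g(1+r/\xi)}dg ,
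\]
which is \eqref{eq:Cq}.

For the linear law, \eqref{eq:R} reads $\hat R(p)=h/(p+\gamma)$, that is,
$R(dy)=he^{-\gamma y}dy$. The product of $q-1$ successive links is
$h^{q-1}e^{-\gamma r}$. The cumulants are therefore those of \eqref{eq:Kq},
and the MDs are those of Theorem~\ref{th:exist}.

For $c=0$, take profiles that are constant on the whole line, with heights of
intensity $k_0h^{-1}e^{-k_0h/\rho}dh$. This gives \eqref{eq:Cq} with
$\xi=\infty$.

For any translation invariant process of flat clans, $C_q$ depends only on
$r$. Hence for $q\ge2$
\[
 K_q(\Delta)=q(q-1)\int_0^\Delta(\Delta-r)\,r^{q-2}C_q(r)\,dr .
\]
Two derivatives recover $C_q$ from the MDs. The counts have exponential
moments, so these cumulants determine all joint distributions.
\end{proof}

Consider two intervals of width $\Delta$ separated by a gap $d\ge0$. Within
one class, the covariance of their multiplicities is
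\[
 \Gamma=\tfrac12\,[K_2(d+2\Delta)-2K_2(d+\Delta)+K_2(d)],\qquad
 K_2(x)=\rho^2x^2/k(x).
\]
For the linear law $K_2(x)$ differs from $\rho^2k_0^2/(c^2k(x))$ by an affine
function. Taking the second difference gives
\begin{equation}\label{eq:cov}
 \Gamma(\Delta,d)=\frac{\rho^2\Delta^2k_0^2}
 {k(d)\,k(d+\Delta)\,k(d+2\Delta)} ,
\end{equation}
which is also correct for $c=0$. This does not require flat clans.

Let $\alpha_i$ be the weights in \eqref{eq:total}. The forward-backward
correlation strength, covariance over variance, is
\begin{equation}\label{eq:FB}
 b_{\rm FB}=\frac{\sum_i\alpha_i\Gamma_i(\Delta,d)+S}
 {\sum_i\alpha_i\,[\rho_i\Delta+\rho_i^2\Delta^2/k_i(\Delta)]+S},
\end{equation}
where $S=\alpha_\so(1-\alpha_\so)(\rho_\sh-\rho_\so)^2\Delta^2$. The
superposition term $S$ is familiar from \cite{GUfb}, where the sharing of a
clan between the hemispheres is described by a leakage parameter. Here no
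such parameter is needed.

\section{The three scenarios in arbitrary intervals}\label{sec:scen}

For each component we fix $k_0$ and $c$ from the values of II at $\eta_c=1$
and $3$, that is, at $\Delta=2$ and $6$. Theorem~\ref{th:flat} and
eq.~\eqref{eq:total} then define a complete ensemble of events on the
plateau, and the value at $\eta_c=2$ becomes a prediction.

The weight is taken from I: $\alpha_\so=2-\nbar_{\rm total}/\nbar_\so$, with
\[
 \nbar_\so=-5.54+4.72\ln\rs,\qquad
 \nbar_{\rm total}=3.01-0.474\ln\rs+0.754\ln^2\rs .
\]
It equals $0.60$ at 1.8 TeV and $0.30$ at 14 TeV. All numbers below are
direct substitutions in the formulae; no fit to data is made.

\begin{table}[ht]
\caption{The linear law calibrated on II at $\Delta=2$ and $6$.}
\label{tab}
\begin{center}
\begin{tabular}{lcccccc}
\hline
component & $k(2)$ & $k(6)$ & $k_0$ & $c$ & $k(4)$, here & $k(4)$, II\\
\hline
soft                 & 3.40 & 4.00 & 3.10 & 0.150 & 3.70 & 3.50\\
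scenario 1           & 4.61 & 6.41 & 3.71 & 0.450 & 5.51 & 5.81\\
scenario 2, 1.8 TeV  & 3.11 & 5.20 & 2.07 & 0.521 & 4.15 & 4.10\\
scenario 2, 14 TeV   & 1.64 & 2.08 & 1.42 & 0.111 & 1.86 & 1.87\\
scenario 3, 1.8 TeV  & 3.73 & 5.17 & 3.01 & 0.359 & 4.45 & 4.51\\
scenario 3, 14 TeV   & 2.66 & 3.65 & 2.17 & 0.246 & 3.16 & 3.10\\
\hline
\end{tabular}
\end{center}
\end{table}

The soft component is common to all scenarios, with
$1/k=0.294,\,0.286,\,0.250$ in II. The resulting three values of $k$ are
strictly convex in $\Delta$. By Theorem~\ref{th:linear}, no translation
invariant clan process with independent emission can have exactly these
values together with a Pa(NB)MD in every interval. Moving the middle value by
6\% removes the obstruction (Table~\ref{tab}).

For each scenario we quote $b_{\rm FB}$ at 14 TeV for two pairs of unit
intervals. The \emph{adjacent} pair is $[-1,0]$, $[0,1]$, and the
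\emph{distant} pair is $[-3,-2]$, $[2,3]$.

\subsection{Scenario 1}

Here $1/k_\sh=0.217,\,0.172,\,0.156$ at all energies. The values of $k$ are
strictly concave in $\Delta$, so single-humped clans cannot give all three
exactly. Theorem~\ref{th:exist} can. In \eqref{eq:family} take
$\mu=w\delta_4$; the three linear equations have the positive solution
$k_0\simeq2.01$, $c\simeq0.006$, $w\simeq1.49$.

The linear law changes the middle value by 5\%. With it, $b_{\rm FB}=0.59$
for the adjacent pair and $0.34$ for the distant pair.

\subsection{Scenario 2}

The input is $1/k_{\rm total}=a+0.08\ln\rs$, with $a=0.02,\,-0.06,\,-0.12$.
The semi-hard values follow from
\[
 \Big(\sum_i\alpha_i\rho_i\Big)^2\Big(1+\frac1{k_{\rm total}}\Big)
 =\sum_i\alpha_i\rho_i^2\Big(1+\frac1{k_i}\Big).
\]
The linear law reproduces the middle value within 2\% at both energies. The
length $\xi$ grows from $4.0$ at 1.8 TeV to about $13$ at 14 TeV. We obtain
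$b_{\rm FB}=0.72$ and $0.40$ for the two pairs.

\subsection{Scenario 3}

The input is $1/k_\sh=C+D/\sqrt{\ln(\rs/10)}$, with
$(C,D)=(0.97,-1.6)$, $(0.88,-1.5)$, $(0.72,-1.2)$. Again the middle value is
reproduced within 2\%. We obtain $b_{\rm FB}=0.64$ and $0.34$. This scenario
lies between the other two for the adjacent pair, but is almost
indistinguishable from scenario 1 for the distant pair.

\section{Comments on the three scenarios}

Paper II reads the fall of $\Nbar_\sh$ in scenario 2 as an aggregation into
super-clans resembling a phase transition. The construction makes this
quantitative. For the linear law with $c>0$ the chain of type $(u,g)$ ends at
each step with probability $c/(c+u\rho)$. The number of non-empty clans per
unit of $\eta$ is therefore
\[
 \rho\int_0^1\frac{c\,du}{c+u\rho}=c\ln(1+\rho/c).
\]
In scenario 2 it falls from $1.35$ to $0.45$ between the two energies, while
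$\xi$ triples. Since $\xi$ is comparable with the plateau or larger, these
numbers characterise the correlations inside the plateau and are not literal
sizes. The MDs and all $C_q$ are analytic in $k_0,c>0$, so this fall involves
no singularity. The qualitative change is at $c=0$. There the clans become
infinitely long, and the variance of $n/\Delta$, which is
$\rho/\Delta+\rho^2/k$, no longer vanishes at large $\Delta$.

For $c>0$ each component is a stationary Poisson cluster process with finite
clusters, and hence is mixing \cite{Westcott}. Diggle and Milne \cite{DM}
conjectured that negative binomial counts are incompatible with stationarity,
ergodicity and the absence of coincident points. Our examples show that there
is no such obstruction for counts in intervals. We make no claim about counts
in more general sets.

The linear law assumes an exact Pa(NB)MD, because \eqref{eq:klim} continues
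the generating function outside the unit disc. It does not bound the
curvature of $k$ obtained from approximate fits. The underlying clan
hypothesis can, however, be tested without any fit. Take $\varepsilon=1$ and
three equal consecutive intervals. Equation \eqref{eq:D} and the first
inequality in \eqref{eq:Dbound} do not use the Pa(NB) form. Within one class
of events they give, for $0\le z\le1$,
\[
 G_{ABC}(z)\,G_B(2z-1)\ \le\ G_{AB}(z)\,G_{BC}(z)\ \le\ G_{ABC}(z)\,G_B(z).
\]

Three further limits should be stated. Theorem~\ref{th:exist} gives a
sufficient condition; the classification is complete only for single-humped
clans. Conservation laws are not included, so \eqref{eq:linear} should not be
extrapolated to full phase space. Finally, Table~\ref{tab} uses the 1999
parameters in order to compare with II. A comparison with LHC data requires a
simultaneous fit of all intervals with one weight $\alpha_\so$, which we have
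not performed.

\section{Summary}

The weighted superposition of Pa(NB)MDs can hold exactly in all
pseudo-rapidity intervals at once, with extended clans and with $k$ depending
on the width. Theorem~\ref{th:exist} gives an explicit ensemble for every
function in the family \eqref{eq:family}. Independent emission requires
$k(\Delta)$ to be concave. For single-humped clans the allowed functions are
exactly $k_0+c\Delta$, with $k_0>0$ and $c\ge0$.

The values assigned separately in II are thus replaced by two dispersion
parameters per component. These reproduce the remaining value of II within
6\% in all cases considered. They also fix the MD and the clan parameters in
every interval of the plateau, the forward-backward strength \eqref{eq:FB}
across every gap and, for flat clans, the correlation functions
\eqref{eq:Cq} of every order.

\end{document}
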